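\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{A short proof of the limit theorems for random block matrices and matrix orthogonal polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dette and Reuther determined the limiting root distribution of matrix orthogonal polynomials with varying recurrence coefficients, and deduced the limiting spectrum of a block version of the $\beta$-Hermite ensemble. Both limits are averages of the measures of orthogonality of matrix Chebyshev polynomials of the first kind. We give a short proof of these results. After reflection to negative indices, the Chebyshev polynomials satisfy the recurrence which holds, in the limit, in every interior row of the block Jacobi matrix. An induction therefore identifies the spectral measure at such a row, and the theorem follows by averaging over the rows. No ratio asymptotics, potential theory or Szeg\H{o}-type theorem is used, and the assumption of uniformly bounded roots turns out to be unnecessary.
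\end{abstract}

\section{Introduction}

The eigenvalue densities of the three Gaussian ensembles are the cases $\beta=1,2,4$ of the $\beta$-Hermite density
\begin{equation}\label{hermite}
c_\beta\prod_{i<j}|\lambda_i-\lambda_j|^\beta\, e^{-\sum_i\lambda_i^2/2}.
\end{equation}
Dumitriu and Edelman (2002) realized (\ref{hermite}), for every $\beta>0$, by a tridiagonal matrix with independent normal and chi distributed entries. Dette and Reuther (2010) extended this model to the block matrices
\begin{equation}\label{G}
G_n^{(p)}=\begin{pmatrix}
B_0^{(p)}&A_1^{(p)}&&\\
A_1^{(p)}&B_1^{(p)}&\ddots&\\
&\ddots&\ddots&A_{m-1}^{(p)}\\
&&A_{m-1}^{(p)}&B_{m-1}^{(p)}
\end{pmatrix},\qquad n=mp.
\end{equation}
We list the rows and columns of their matrix in reverse order, which leaves the eigenvalues unchanged. Let $\gamma_1,\dots,\gamma_p>0$, and let $\chi(\nu)$ denote the square root of a chi-square variable with $\nu$ degrees of freedom. The blocks are symmetric $p\times p$ matrices. The diagonal entries of $B_i^{(p)}$ are standard normal, and the remaining entries are
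\begin{equation}\label{entries}
\begin{aligned}
(B_i^{(p)})_{ab}&\sim\tfrac1{\sqrt2}\,\chi\bigl(\gamma_{|a-b|}\,(ip+\min\{a,b\})\bigr),\qquad a\ne b,\\
(A_i^{(p)})_{ab}&\sim\tfrac1{\sqrt2}\,\chi\bigl(\gamma_{p-|a-b|}\,((i-1)p+\max\{a,b\})\bigr).
\end{aligned}
\end{equation}
Up to these symmetries the entries are independent. For $p=1$ one recovers (\ref{hermite}) with $\beta=\gamma_1$.

Dette and Reuther (2010) found the limiting spectral distribution of $G_n^{(p)}/\sqrt n$. The main step is a limit theorem for the roots of matrix orthogonal polynomials, which extends results of Kuijlaars and Van Assche (1999) and Dur\'an, L\'opez-Rodr\'iguez and Saff (1999). Their proof combines matrix ratio asymptotics, continued fractions and logarithmic potentials. Delvaux and Dette (2012) gave a second proof, valid also for non-symmetric limits of the recurrence coefficients, by normal families and a quadratic eigenvalue problem.

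A more elementary route is offered by the theory of Toeplitz matrices with variable coefficients [see Kac, Murdock and Szeg\H{o} (1953), Trotter (1984), Tilli (1998) and, for blocks, Section 2.3 of Bourget, Alvarez Loya and McMillen (2018)]. In its moment version one expands the trace of a power as a sum over paths, estimates the boundary terms and passes to Riemann sums. A perturbation theorem then leads from a sampled symbol to the given coefficients. The result is the distribution of the symbol, which still has to be identified with the Chebyshev measure [see Sections 4 and 5 of Delvaux and Dette (2012)]. In the scalar case, unbounded coefficients have been treated by Kuijlaars and Serra Capizzano (2001) and, by moments and truncation, by Castillo and Yakubovich (2026).

The proof given here needs no path expansion, boundary estimate, perturbation theorem or truncation. It rests on two observations. First, the reflected Chebyshev polynomials satisfy the constant recurrence on all of $\mathbb Z$. Consequently the Chebyshev measure appears directly as the limit in an induction, and its absolute continuity follows from the same recurrence. Secondly, if the method of moments is applied at a single row, before averaging, then the average involves only bounded test functions and no uniform estimate is required.

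The ingredients have predecessors. For $p=1$ and convergent coefficients the limit at a single row goes back to Nevai (1979). Matrix Chebyshev polynomials were used in moment arguments by Dur\'an (1999) and Dur\'an, L\'opez-Rodr\'iguez and Saff (1999). Averaging local spectral measures is standard for graph limits [see Aldous and Lyons (2007)]. Local moments of slowly varying scalar recurrences are used by Duits, Duse and Liu (2023), together with dominated convergence, and by Castillo and Yakubovich (2026). Our contribution is the short argument that results in the matrix case.

Section 2 contains the theorem on matrix orthogonal polynomials and its proof. In Section 3 we derive the strong approximation and the limiting distribution of the eigenvalues of $G_n^{(p)}$, and Section 4 gives examples.

\section{Roots of matrix orthogonal polynomials}

Let $k$ run through an infinite set of positive integers. For real $p\times p$ matrices $A_{n,k}$ (non-singular) and $B_{n,k}$ (symmetric), define $R_{-1,k}=0$, $R_{0,k}=I_p$ and
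\begin{equation}\label{rec}
xR_{n,k}(x)=A_{n+1,k}R_{n+1,k}(x)+B_{n,k}R_{n,k}(x)+A_{n,k}^TR_{n-1,k}(x).
\end{equation}
The roots of $R_{n,k}$ are the zeros of $\det R_{n,k}$. It is well known that they coincide, with multiplicities, with the eigenvalues of the symmetric matrix
\begin{equation}\label{J}
J_{n,k}=\begin{pmatrix}
B_{0,k}&A_{1,k}&&\\
A_{1,k}^T&B_{1,k}&\ddots&\\
&\ddots&\ddots&A_{n-1,k}\\
&&A_{n-1,k}^T&B_{n-1,k}
\end{pmatrix}.
\end{equation}
Indeed, add to the first block column of $xI-J_{n,k}$ the other block columns, multiplied on the right by $R_{1,k},\dots,R_{n-1,k}$. By (\ref{rec}) only the last block $A_{n,k}R_{n,k}$ of this column survives. The complementary minor is block triangular, so
\[
\det(xI-J_{n,k})=\pm\det(A_{1,k}\cdots A_{n,k})\det R_{n,k}(x).
\]

Let $\delta_{n,k}$ be the empirical distribution of the $np$ eigenvalues of $J_{n,k}$. This definition also makes sense if some $A_{n,k}$ are singular, and we allow this below. The notation $\lim_{n/k\to s}$ refers to all sequences with $n,k\to\infty$ and $n/k\to s$.

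For symmetric matrices $A,B$ with $A$ non-singular, the matrix Chebyshev polynomials of the first kind are given by $T_0=I_p$ and
\begin{equation}\label{cheb}
\begin{aligned}
xT_0&=\sqrt2AT_1+BT_0,\\
xT_1&=AT_2+BT_1+\sqrt2AT_0,\\
xT_\ell&=AT_{\ell+1}+BT_\ell+AT_{\ell-1},\qquad \ell\ge2.
\end{aligned}
\end{equation}
A matrix measure is a Borel measure whose values are symmetric nonnegative definite matrices. We write $X_{A,B}$ for the matrix measure with
\begin{equation}\label{orth}
\int T_\ell(x)\,dX_{A,B}(x)\,T_{\ell'}(x)^T=\delta_{\ell\ell'}I_p,
\end{equation}
and $X_{A,B}(x)$ for its Lebesgue density. Existence, uniqueness and absolute continuity will be established in the course of the proof.

\bigskip
\noindent\textbf{Theorem 2.1.} \textit{Let $u>0$. Assume that for almost every $s\in(0,u)$ the limits
\begin{equation}\label{hyp}
\lim_{n/k\to s}A_{n,k}=A(s),\qquad \lim_{n/k\to s}B_{n,k}=B(s)
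\end{equation}
exist, and that $A(s)$ is symmetric and non-singular. Then, as $n/k\to u$, the measure $\delta_{n,k}$ converges weakly to the probability measure with Lebesgue density
\begin{equation}\label{dens}
\frac1u\int_0^u\frac1p\tr X_{A(s),B(s)}(x)\,ds .
\end{equation}}

\medskip
This contains Theorem 2.1 of Dette and Reuther (2010), whose formula and proof use (\ref{hyp}) throughout $(0,u)$. They assume in addition that all roots lie in a fixed compact interval.

We shall quote two classical facts.
\begin{itemize}
\item[(M)] A finite measure on $\mathbb R$ with compact support is determined by its moments among all finite measures. If it is a probability measure, then any sequence of probability measures whose moments converge to its moments converges to it weakly [Billingsley (1995), Theorems 30.1 and 30.2].
\item[(R)] The eigenvalues of a real symmetric matrix which depends analytically on a real parameter can be labelled so that each is real analytic [Rellich's theorem; see Kato (1976), Chapter II, Theorem 6.1].
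\end{itemize}

\noindent\textbf{Proof of Theorem 2.1.} We drop the index $k$ from the blocks and write $J=J_{n,k}$. Let $x_1,\dots,x_{np}$ be the eigenvalues of $J$ and $v_1,\dots,v_{np}$ corresponding orthonormal eigenvectors. Denote by $v_{i,j}\in\mathbb R^p$ the $j$th block of $v_i$, where $0\le j<n$. The spectral measure at block row $j$ is the probability measure
\[
\mu_j=\frac1p\sum_{i=1}^{np}|v_{i,j}|^2\,\delta_{x_i}.
\]
If $[\,\cdot\,]_{j,j'}$ denotes the block in position $(j,j')$, then
\begin{equation}\label{mu}
\int x^r\,d\mu_j(x)=\frac1p\tr[J^r]_{j,j},\qquad
\delta_{n,k}=\frac1n\sum_{j=0}^{n-1}\mu_j=\int_0^1\mu_{\lfloor tn\rfloor}\,dt .
\end{equation}
The following two lemmas are proved at the end of this section. In both, $A$ and $B$ are symmetric and $A$ is non-singular.

\bigskip
\noindent\textbf{Lemma 2.2.} \textit{Exactly one matrix measure satisfies (\ref{orth}), namely
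\begin{equation}\label{X}
X_{A,B}(S)=\frac1\pi\int_0^\pi \mathbf 1_S(B+2A\cos\theta)\,d\theta ,
\end{equation}
where $\mathbf 1_S(M)$ is the spectral projection of $M$ for the Borel set $S$. It has compact support and is absolutely continuous.}

\bigskip
\noindent\textbf{Lemma 2.3.} \textit{Along a sequence of matrices (\ref{J}), let $j$ be a row index with $j\to\infty$ and $n-j\to\infty$. If $A_{j+\ell}\to A$ and $B_{j+\ell}\to B$ for every fixed $\ell\in\mathbb Z$, then $\mu_j$ converges weakly to $\frac1p\tr X_{A,B}$.}

\bigskip
Let $n/k\to u$, $t\in(0,1)$ and $j=\lfloor tn\rfloor$. Then $(j+\ell)/k\to tu$ for each $\ell$. By (\ref{hyp}), Lemma 2.3 applies for almost every $t$, with $A=A(tu)$ and $B=B(tu)$. If $\varphi$ is bounded and continuous, then $|\int\varphi\,d\mu_j|\le\sup|\varphi|$, so (\ref{mu}) and dominated convergence give
\begin{equation}\label{avg}
\int\varphi\,d\delta_{n,k}\;\longrightarrow\;\int_0^1\frac1p\tr\int\varphi\,dX_{A(tu),B(tu)}\,dt .
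\end{equation}
The substitution $s=tu$, Lemma 2.2 and Fubini's theorem yield (\ref{dens}). (The functions $A(\cdot)$ and $B(\cdot)$ are almost everywhere limits of step functions. Hence, by (\ref{X}), the upper limit of $q\tr X_{A(s),B(s)}([x,x+1/q])$ over $q\in\mathbb N$ is a jointly measurable version of the density.) \hfill$\Box$

\bigskip
For the proofs of the lemmas we reflect the Chebyshev polynomials. Put $C_0=I_p$ and $C_\ell=C_{-\ell}=T_\ell/\sqrt2$ for $\ell\ge1$. The three lines of (\ref{cheb}) merge into the single relation
\begin{equation}\label{key}
xC_\ell(x)=AC_{\ell+1}(x)+BC_\ell(x)+AC_{\ell-1}(x),\qquad \ell\in\mathbb Z .
\end{equation}
For a matrix measure $X$ satisfying (\ref{orth}), define $K_{r,\ell}=\int x^rC_\ell(x)\,dX(x)$. Orthogonality to $T_0$ and (\ref{key}) give
\begin{equation}\label{K}
K_{0,\ell}=\delta_{\ell0}I_p,\qquad K_{r+1,\ell}=AK_{r,\ell+1}+BK_{r,\ell}+AK_{r,\ell-1}.
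\end{equation}

\medskip
\noindent\textbf{Proof of Lemma 2.2.} Suppose that $(B+2A\cos\theta)v=xv$, that is, $A^{-1}(xI_p-B)v=2\cos\theta\,v$. By (\ref{key}) we have $C_{\ell+1}+C_{\ell-1}=A^{-1}(xI_p-B)C_\ell$. Since $C_0=I_p$ and $C_1=C_{-1}$, induction gives
\[
C_\ell(x)v=\cos(\ell\theta)\,v .
\]
Let $X$ denote the right-hand side of (\ref{X}), which has compact support. Summing over an orthonormal eigenbasis of $B+2A\cos\theta$, we obtain
\[
\int C_\ell\,dX\,C_{\ell'}^T=\frac1\pi\int_0^\pi\cos(\ell\theta)\cos(\ell'\theta)\,d\theta\cdot I_p ,
\]
and this is (\ref{orth}). By (\ref{K}), any other solution $X'$ of (\ref{orth}) has the same moments $K_{r,0}$. Hence $w^TX'w=w^TXw$ for all $w\in\mathbb R^p$ by (M), and $X'=X$.

By (R), the eigenvalues $\lambda_i(\theta)$ of $B+2A\cos\theta$ may be taken analytic on $\mathbb R$. None of them is constant, because for fixed $x$ the polynomial $t\mapsto\det(xI_p-B-tA)$ has degree $p$. Thus $\lambda_i'$ has finitely many zeros in $[0,\pi]$, and $\lambda_i$ is a diffeomorphism on each remaining subinterval. If $S$ is a Lebesgue null set, the integrand in (\ref{X}) therefore vanishes for almost all $\theta$. \hfill$\Box$

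\bigskip
\noindent\textbf{Proof of Lemma 2.3.} We show by induction on $r$ that
\[
[J^r]_{j+\ell,j}\longrightarrow K_{r,\ell}\qquad\text{for every }\ell\in\mathbb Z .
\]
For $r=0$ both sides equal $\delta_{\ell0}I_p$. For fixed $\ell$ the row $j+\ell$ is eventually an interior row, and then
\[
[J^{r+1}]_{j+\ell,j}=A_{j+\ell+1}[J^r]_{j+\ell+1,j}+B_{j+\ell}[J^r]_{j+\ell,j}+A_{j+\ell}^T[J^r]_{j+\ell-1,j}.
\]
By the induction hypothesis and (\ref{K}), the right-hand side tends to $K_{r+1,\ell}$. Taking $\ell=0$ and using (\ref{mu}), we see that the moments of $\mu_j$ converge to those of $\frac1p\tr X_{A,B}$. The assertion follows from (M). \hfill$\Box$

\section{Strong and weak asymptotics for the random block matrices}

Let $F_n^{(p)}$ be the deterministic matrix obtained from (\ref{G}) and (\ref{entries}) by replacing each normal variable by $0$ and each $\chi(\nu)$ by $\sqrt\nu$. Denote its blocks by $\tilde A_i,\tilde B_i$ and its eigenvalues by $\tilde x_1\le\dots\le\tilde x_n$. When the $\tilde A_i$ are non-singular, the $\tilde x_j$ are the roots of the $m$th matrix orthonormal polynomial with these recurrence coefficients, by Section 2. Let $\tilde\lambda_1\le\dots\le\tilde\lambda_n$ be the eigenvalues of $G_n^{(p)}$. The joint distribution of the matrices for different $n$ is arbitrary.

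The first result is Theorem 3.1 of Dette and Reuther (2010). For completeness we include a proof, which follows their argument and that of Dette and Imhof (2007).

\bigskip
\noindent\textbf{Theorem 3.1.} \textit{There is an almost surely finite random variable $S$ such that
\[
\max_{1\le j\le n}|\tilde\lambda_j-\tilde x_j|\le S\sqrt{\log n}\qquad\text{for all }n=mp\ge2 .
\]}

\noindent\textbf{Proof.} Let $t>0$ and $\rho=1\pm t/\sqrt\nu$. If $\rho>0$, apply Markov's inequality to $\exp\{(1-\rho^{-2})\chi(\nu)^2/2\}$, which has mean $\rho^\nu$. Together with $\log\rho\le\rho-1$ this gives
\[
P\bigl\{\pm(\chi(\nu)-\sqrt\nu)\ge t\bigr\}\le\rho^\nu e^{-\nu(\rho^2-1)/2}\le e^{-\nu(\rho-1)^2/2}=e^{-t^2/2}.
\]
If $\rho\le0$, the probability is zero. The same tail bound holds for a standard normal variable.

Let $Z_n$ be the largest modulus of an entry of $G_n^{(p)}-F_n^{(p)}$. This matrix contains at most $n(p+1)$ different random variables, so $P\{Z_n\ge t\}\le2n(p+1)e^{-t^2/2}$. With $t=\sqrt{6\log n}$, the Borel--Cantelli lemma shows that
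\begin{equation}\label{Z}
\sup_{n\ge2}\,Z_n/\sqrt{\log n}<\infty\qquad\text{almost surely}.
\end{equation}
By Weyl's inequality, the ordered eigenvalues of two symmetric matrices differ by at most the operator norm of their difference, and hence by at most its largest absolute row sum [see Horn and Johnson (1985)]. Here this row sum is at most $3pZ_n$. \hfill$\Box$

\bigskip
For the limiting distribution, put $\gamma_0=0$ and define
\[
A^{(p)}=\Bigl(\sqrt{\gamma_{p-|a-b|}/2}\Bigr)_{a,b=1}^p,\qquad
B^{(p)}=\Bigl(\sqrt{\gamma_{|a-b|}/2}\Bigr)_{a,b=1}^p,
\]
as well as $A^{(p)}(s)=\sqrt{sp}\,A^{(p)}$ and $B^{(p)}(s)=\sqrt{sp}\,B^{(p)}$.

\bigskip
\noindent\textbf{Theorem 3.2.} \textit{If $A^{(p)}$ is non-singular, then almost surely the empirical distribution $\sigma_n$ of the eigenvalues of $G_n^{(p)}/\sqrt n$ converges weakly to the probability measure with Lebesgue density
\begin{equation}\label{f}
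f(x)=\int_0^{1/p}\tr X_{A^{(p)}(s),B^{(p)}(s)}(x)\,ds .
\end{equation}}

\noindent\textbf{Proof.} Fix an outcome for which (\ref{Z}) holds, so that $Z_n/\sqrt n\to0$. By (\ref{entries}), for every $s\in(0,1/p)$,
\[
\lim_{i/n\to s}\frac{A_i^{(p)}}{\sqrt n}=\lim_{i/n\to s}\frac{\tilde A_i}{\sqrt n}=A^{(p)}(s),\qquad
\lim_{i/n\to s}\frac{B_i^{(p)}}{\sqrt n}=\lim_{i/n\to s}\frac{\tilde B_i}{\sqrt n}=B^{(p)}(s).
\]
Now apply Theorem 2.1 to the matrix $G_n^{(p)}/\sqrt n$ itself, with $(m,n)$ in place of $(n,k)$ and $u=1/p$. \hfill$\Box$

\bigskip
\noindent\textbf{Remark 3.3.} Dette and Reuther (2010) phrase the hypothesis of Theorem 3.2 as non-singularity of the blocks $\tilde A_i$. Their proof uses that $A^{(p)}$ is non-singular, and without this the Chebyshev polynomials behind (\ref{f}) are not defined. Our argument nevertheless determines the limit for all $\gamma_1,\dots,\gamma_p>0$.

For singular $A$, take (\ref{X}) as the definition of $X_{A,B}$. The matrices
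\[
K_{r,\ell}=\frac1\pi\int_0^\pi(B+2A\cos\theta)^r\cos(\ell\theta)\,d\theta
\]
satisfy (\ref{K}), and $K_{r,0}$ is the $r$th moment of $X_{A,B}$. Hence Lemma 2.3 and (\ref{avg}) remain valid with the same proofs. Let $\lambda_i(\theta)$ be the eigenvalues of $B^{(p)}+2A^{(p)}\cos\theta$. It follows that $\sigma_n$ converges weakly, almost surely, to the law of
\begin{equation}\label{law}
\sqrt U\,\lambda_I(\Theta),
\end{equation}
where $U$, $\Theta$ and $I$ are independent and uniform on $(0,1)$, $(0,\pi)$ and $\{1,\dots,p\}$, respectively. This is (\ref{f}), read as an identity of measures.

Conditioning on $(\Theta,I)$ shows that the law (\ref{law}) is absolutely continuous apart from a possible atom at $0$. The atom is present exactly when the polynomial $t\mapsto\det(B^{(p)}+tA^{(p)})$ vanishes identically.

\section{Examples}

For $p=1$ the measure (\ref{X}) is an arcsine law, and (\ref{f}) becomes the semicircle density
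\[
f(x)=\int_{x^2/(2\gamma_1)}^1\frac{ds}{\pi\sqrt{2s\gamma_1-x^2}}=\frac{\sqrt{2\gamma_1-x^2}}{\pi\gamma_1},\qquad x^2<2\gamma_1 .
\]

For $p=2$ the matrices $A^{(2)}(s)$ and $B^{(2)}(s)$ have the common eigenvectors $(1,\pm1)^T$. The corresponding eigenvalues are $\alpha_\pm(s)=\sqrt s\,(\sqrt{\gamma_2}\pm\sqrt{\gamma_1})$ and $\beta_\pm(s)=\pm\sqrt{s\gamma_1}$. If $\gamma_1\ne\gamma_2$, then (\ref{X}) gives the formula of Dette and Reuther (2010),
\[
f(x)=\sum_\pm\int_0^{1/2}\frac{\mathbf 1\{|x-\beta_\pm(s)|<2|\alpha_\pm(s)|\}}{\pi\sqrt{4\alpha_\pm(s)^2-(x-\beta_\pm(s))^2}}\,ds .
\]
If $\gamma_1=\gamma_2$, every $\tilde A_i$ is non-singular but $A^{(2)}$ is singular. By Remark 3.3 the limit still has a density: the term with the minus sign is replaced by $2|x|/\gamma_1$ on the interval $(-\sqrt{\gamma_1/2},0)$.

For $p\ge3$ the representation (\ref{law}) reduces the computation of the limit to $p\times p$ eigenvalue problems. The atom described in Remark 3.3 does occur. Take $p=4$, $\rho=1+\sqrt2$ and
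\[
(\sqrt{\gamma_1},\sqrt{\gamma_2},\sqrt{\gamma_3},\sqrt{\gamma_4})=(1,\;1+\rho,\;\rho^2,\;1+\rho^2).
\]
Since $\rho^2=2\rho+1$, both $A^{(4)}$ and $B^{(4)}$ annihilate the vector $(1,-\rho,\rho,-1)^T$. The limit therefore has mass at least $1/4$ at the origin, so the conclusion of absolute continuity in Theorem 3.2 does require a condition on the parameters.

\section*{References}
\setlength{\parindent}{0pt}
\setlength{\parskip}{4pt}

D. Aldous and R. Lyons (2007). Processes on unimodular random networks. Electron. J. Probab. 12, 1454--1508.

P. Billingsley (1995). Probability and Measure, 3rd ed. Wiley, New York.

A. Bourget, A. Alvarez Loya and T. McMillen (2018). Spectral asymptotics for Kac--Murdock--Szeg\H{o} matrices. Jpn. J. Math. 13, 67--107. arXiv:1610.00084.

K. Castillo and S. Yakubovich (2026). Elementary ratio and zero limits for varying recurrences. arXiv:2610.19930.

S. Delvaux and H. Dette (2012). Zeros and ratio asymptotics for matrix orthogonal polynomials. J. Anal. Math. 118, 657--690. arXiv:1108.5155.

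H. Dette and L.A. Imhof (2007). Uniform approximation of eigenvalues in Laguerre and Hermite $\beta$-ensembles by roots of orthogonal polynomials. Trans. Amer. Math. Soc. 359, 4999--5018.

H. Dette and B. Reuther (2010). Random block matrices and matrix orthogonal polynomials. J. Theoret. Probab. 23, 378--400. arXiv:0809.4601.

M. Duits, E. Duse and W. Liu (2023). Lozenge tilings of a hexagon and $q$-Racah ensembles. arXiv:2311.13407.

I. Dumitriu and A. Edelman (2002). Matrix models for beta ensembles. J. Math. Phys. 43, 5830--5847.

A.J. Dur\'an (1999). Ratio asymptotics for orthogonal matrix polynomials. J. Approx. Theory 100, 304--344.

A.J. Dur\'an, P. L\'opez-Rodr\'iguez and E.B. Saff (1999). Zero asymptotic behaviour for orthogonal matrix polynomials. J. Anal. Math. 78, 37--60.

R.A. Horn and C.R. Johnson (1985). Matrix Analysis. Cambridge University Press, Cambridge.

M. Kac, W.L. Murdock and G. Szeg\H{o} (1953). On the eigenvalues of certain Hermitian forms. J. Rational Mech. Anal. 2, 767--800.

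T. Kato (1976). Perturbation Theory for Linear Operators, 2nd ed. Springer, Berlin.

A.B.J. Kuijlaars and S. Serra Capizzano (2001). Asymptotic zero distribution of orthogonal polynomials with discontinuously varying recurrence coefficients. J. Approx. Theory 113, 142--155.

A.B.J. Kuijlaars and W. Van Assche (1999). The asymptotic zero distribution of orthogonal polynomials with varying recurrence coefficients. J. Approx. Theory 99, 167--197.

P. Nevai (1979). Orthogonal Polynomials. Mem. Amer. Math. Soc. 18, no. 213.

P. Tilli (1998). Locally Toeplitz sequences: spectral properties and applications. Linear Algebra Appl. 278, 91--120.

H.F. Trotter (1984). Eigenvalue distributions of large Hermitian matrices; Wigner's semi-circle law and a theorem of Kac, Murdock, and Szeg\H{o}. Adv. Math. 54, 67--82.

\end{document}
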